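\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\oF}{\mathfrak o_F}
\newcommand{\pF}{\mathfrak p_F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fJ}{\mathfrak J}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

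\title{Transvections and generic supercuspidal representations of $p$-adic $\Sp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the classification of the non-generic supercuspidal representations of $\Sp_4(F)$ in odd residual characteristic, by restricting types to groups of transvections. One clause of the classification stated by Blondel and Stevens is false. We prove the others as stated, and replace that one by a necessary and sufficient condition.
\end{abstract}

\section*{Introduction}

Let $F$ be a non-archimedean local field of odd residual characteristic. Each irreducible supercuspidal representation of $\Sp_4(F)$ is compactly induced from a type $(J,\lambda)$, and Blondel and Stevens~\cite{BS} address the problem of reading off from the type whether it has a Whittaker model. At level zero, this happens when $J$ is a special parahoric subgroup and $\lambda$ is regular. At positive level the type is built on a skew semisimple stratum $[\Lambda,n,0,\beta]$, of one of four kinds:
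\begin{itemize}
\item[(I)] $F[\beta]$ is a field of degree $4$;
\item[(II)] $F[\beta]$ is a field of degree $2$;
\item[(III)] $\beta=\beta_1+\beta_2$, where each $\beta_i$ acts on a plane and generates a quadratic field;
\item[(IV)] $\beta=\beta_1+0$, with $\beta_1$ as in (III).
\end{itemize}
The main theorem of~\cite{BS} says that, in the first three cases, the representation is generic exactly when the function $\psi_\beta$ is a character of some maximal unipotent subgroup, and that in the fourth it is never generic. (Throughout, we refer to the arXiv version of~\cite{BS}, dated August 2007.)

We prove the assertions on level zero and on (I)--(III) in full. \emph{The assertion on {\rm(IV)} is false}, so we prove a corrected statement, which decides genericity for every representation of that kind (Theorem~\ref{main}). For instance, if $F[\beta_1]/F$ is ramified, then all but one of the cuspidal representations of $\SL_2(k_F)$ that can enter the type give a generic representation. Remark~\ref{error} locates the faulty step in~\cite{BS}.

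\medskip

The proof works with a single one-parameter group, the group $Z_v$ of transvections along a vector $v$. It is shown in~\cite{BS} that genericity forces $\lambda$ to have a vector fixed by some $J\cap Z_v$. In $\Sp_4$ this condition is also sufficient (\S\ref{S1}). Now transvections are easy to locate in $J$: the commutator of $\beta$ with a transvection along $v$ is a multiple of the symmetric product of $v$ and $\beta v$, and the norm of such a product is the product of the norms. It follows that the semisimple character is given on transvections by the quadratic form $h(v,\beta v)$ (Proposition~\ref{transv}). In cases (I)--(III), an isotropic vector then gives genericity at once, while for an anisotropic form Hensel's lemma gives non-genericity. Case (IV) requires one further eigenvalue computation.

Thus we never compare a semisimple character with $\psi_\beta$ on a whole maximal unipotent subgroup, which is the object of the case-by-case appendix of~\cite{BS}. We do not need to realize a $\beta$-extension as an induced representation, nor to use uniqueness of Whittaker models. Cases (I)--(III) are handled together, whatever the ramification and whether or not $\beta$ is minimal. Beyond textbook facts, we quote only the construction of the types.

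\medskip

Some comments on sources are in order. The use of Mackey theory to find Whittaker models in types is due to Bushnell and Henniart~\cite{BH1}. The quadratic form, the use of long root subgroups to exclude genericity, and the reduction to a single root subgroup in case (IV) are ideas of~\cite{BS}, although no result proved there is assumed here. The sufficiency in \S\ref{S1} is the argument behind Piatetski-Shapiro's notion of hypercuspidality; for $\GSp_4$ it is part of the $P_3$-theory of Roberts and Schmidt~\cite[\S2.5]{RS}.

Genericity has also been determined for unramified very cuspidal representations by DeBacker and Reeder~\cite{DR}, and studied for $\mathrm U(2,1)$, by the method of~\cite{BS}, by Nadimpalli~\cite{N}. Recently Ohara and Tsai~\cite{OT} have proved that reduction to depth zero preserves Gelfand--Graev representations, for tame quasi-split groups and odd $p$ not dividing the order of the Weyl group. Their theorem is far more general than ours and applies to $\Sp_4$. In their parametrization it already yields generic supercuspidal representations attached to the twisted Levi subgroup $\mathrm U(1)\times\SL_2$, the counterpart of case (IV). Its proof is a long comparison of a family of compactly induced representations, on top of the Dat--Fintzen equivalences. We use none of this.

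\section*{Notation}

We write $\oF$, $\pF$, $k_F$, $\varpi$ for the ring of integers of $F$, its maximal ideal, the residue field and a uniformizer. The cardinality $q$ of $k_F$ is a power of an odd prime $p$, and $|\varpi|=q^{-1}$. The additive character $\psi$ of $F$ is trivial on $\pF$ but not on $\oF$. Representations are smooth and complex.

Let $(V,h)$ be a symplectic space of dimension $4$ over $F$, and put $A=\End_F(V)$, $G=\Sp(V)$. For $v,w\in V$ and $x\in F$, define
$$
N_v(u)=h(v,u)v,\qquad (v\cdot w)(u)=h(v,u)w+h(w,u)v,\qquad t_v(x)=1+xN_v .
$$
Then $v\cdot v=2N_v$, $t_v(x)\in G$, and $gt_v(x)g^{-1}=t_{gv}(x)$ for $g\in G$. The groups $Z_v=\{t_v(x):x\in F\}$, for $v\ne0$, are the long root subgroups of $G$; each depends only on the line $Fv$. The unipotent radical of the stabilizer of $Fv$ is $U_v=\{1+v\cdot y: y\in v^\perp\}$. It is a Heisenberg group with derived group $Z_v$, and $U_v/Z_v\simeq v^\perp/Fv$. The same notation makes sense over $k_F$.

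Let $\Lambda$ be a self-dual lattice sequence in $V$, of period $m$, normalized as in~\cite[\S2.1]{S2} so that $\Lambda(1-j)=\{v:h(v,\Lambda(j))\subset\pF\}$. We regard it as a norm, by putting $|v|=q^{-j/m}$ for $v\in\Lambda(j)\setminus\Lambda(j+1)$, and give $A$ the operator norm. The usual filtration of $A$ is then $\fa_j=\{a:|a|\le q^{-j/m}\}$, and we put $P(\Lambda)=G\cap\fa_0^\times$, $P_1(\Lambda)=G\cap(1+\fa_1)$. The following standard properties are checked in the appendix.
\begin{itemize}
\item[(N1)] $|h(v,w)|\le|v||w|$, and for each $v$ equality holds for some $w\neq0$. Hence the map $z\mapsto h(w,z)u$ has norm $|w||u|$.
\item[(N2)] $\tr\fa_1\subset\pF$, and for each non-zero $a\in A$ there is $b\in A$ with $\tr(ab)=1$ and $|a||b|=1$.
\end{itemize}
They hold equally in any orthogonal summand of $(V,\Lambda)$.

For a skew element $\beta\in A$ we put $\psi_\beta(g)=\psi(\tr\beta(g-1))$ and $Q(v)=h(v,\beta v)$. We write $[a,b]=ab-ba$, and $[x]$ for the integer part of a real number.

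\section{Genericity and long root subgroups}\label{S1}

A character of a maximal unipotent subgroup $U$ is \emph{nondegenerate} if it is non-trivial on both simple root subgroups. An irreducible representation $\pi$ is \emph{generic} if $\Hom_U(\pi,\chi)\ne0$ for some such pair $(U,\chi)$. Over a finite field one also says \emph{regular}.

\begin{Proposition}\label{hyper}
Let $K$ be $F$ or $k_F$. An irreducible cuspidal representation $\pi$ of $\Sp_4(K)$ is generic if and only if it has a non-zero $Z_v$-invariant linear form, for one (equivalently, every) $v\ne0$.
\end{Proposition}

\begin{proof}
A maximal unipotent subgroup contains some $U_v$, so its characters are trivial on $Z_v$. This gives one implication.

For the other, recall that a non-zero smooth representation of the additive group $K$ has non-zero twisted coinvariants for some character~\cite[\S8.1]{BH2}; by iteration the same holds for $K^2$. Applying this to $U_v/Z_v$ acting on the $Z_v$-coinvariants of $\pi$, we get a character $\varphi$ of $U_v$ such that the $(U_v,\varphi)$-coinvariants $W$ of $\pi$ are non-zero. The subgroup $\SL_2(K)$ of a Levi factor acts on $U_v/Z_v\simeq K^2$ in the standard way, so $\varphi$ is fixed by a maximal unipotent subgroup $N\simeq K$ of $\SL_2(K)$. Applying the same fact to $N$ acting on $W$, we get a character $\chi$ of the maximal unipotent subgroup $U=NU_v$ with $\Hom_U(\pi,\chi)\ne0$.

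The two non-simple root subgroups of $U$ lie in its derived group. So if $\chi$ were degenerate, it would be trivial on the unipotent radical of a maximal parabolic subgroup, against cuspidality.
\end{proof}

\begin{Corollary}\label{criterion}
Let $\pi=\cInd_J^G\lambda$ be irreducible and supercuspidal, with $J$ compact and open. Then $\pi$ is generic if and only if, for some $v\neq0$, the group $J\cap Z_v$ fixes a non-zero vector of $\lambda$.
\end{Corollary}

\begin{proof}
By Mackey's formula and Frobenius reciprocity, $\Hom_{Z_v}(\pi,1)$ is the product over $g\in Z_v\backslash G/J$ of the spaces $\Hom_{J\cap Z_{g^{-1}v}}(\lambda,1)$. The groups $J\cap Z_{g^{-1}v}$ are compact, and $G$ is transitive on non-zero vectors.
\end{proof}

\section{The supercuspidal representations of $\Sp_4(F)$}

\subsection{The types of positive level}\label{types}

Every irreducible supercuspidal representation of positive level is of the form $\pi=\cInd_J^G\lambda$, with $\lambda=\kappa\otimes\sigma$ built on a skew semisimple stratum $[\Lambda,n,0,\beta]$ (\cite{S2}; see also the appendix of~\cite{MS}). We list what we need from this construction.

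In cases (I) and (II) put $V^1=V$. In cases (III) and (IV) the stratum splits along a sum of planes $V=V^1\perp V^2$. We write $v_i$, $\beta_i$, $\Lambda^i$ for components and $a^{ij}\in\Hom_F(V^j,V^i)$ for the blocks of $a\in A$, so that $|v|=\max|v_i|$ and $|a|=\max|a^{ij}|$. If $\beta_i\ne0$, then $E_i=F[\beta_i]$ is a field normalizing $\Lambda^i$, so
$$
|\beta v_i|=\rho_i|v_i|,\qquad\text{where }\rho_i=|\beta_i|>1 .
$$
In case (IV), where $\beta_2=0$, we put $\rho_2=1$. We number the blocks so that $\rho=|\beta|$ equals $\rho_1$, and define
$$
\fl=\{a\in A:\ |a^{ii}|<\rho_i^{-1/2},\ \ |a^{ij}|<\rho^{-1/2}\text{ for }i\ne j\}.
$$
Let $\fl'$ be defined by the corresponding weak inequalities. Then $\fl\subset\fa_1$, and $\fl'\subset\fa_1$ except in case (IV).

\begin{itemize}
\item[(C1)] There are orders $\fH(\beta)\subset\fJ(\beta)\subset\fa_0$, defined inductively by $\fH(0)=\fJ(0)=\fa_0$ and
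$$
\fH(\beta)=\fb_0+\bigl(\fH(\gamma)\cap\fa_{[r/2]+1}\bigr),\qquad
\fJ(\beta)=\fb_0+\bigl(\fJ(\gamma)\cap\fa_{[(r+1)/2]}\bigr).
$$
Here $\fb_0$ is the centralizer of $\beta$ in $\fa_0$, $1\le r\le n$, and $\gamma\in\beta+\fa_{-r}$ is the next term of a finite sequence of approximations to $\beta$ ending with $0$. These orders contain the analogous orders for the blocks $\beta_i$~\cite[\S3]{S1}. In particular $\fl\subset\fH(\beta)$ and $\fl'\subset\fJ(\beta)$. One puts
$$
J=G\cap\fJ(\beta)^\times,\qquad J^1=J\cap(1+\fa_1),\qquad H^1=J^1\cap\fH(\beta).
$$
\item[(C2)] The semisimple character $\theta$ of $H^1$ is normalized by $J$ and equals $\psi_\beta$ on $G\cap(1+\fl)$~\cite[\S3]{S1}. (It is the restriction of a character which equals $\psi_\beta$ on $1+\fa_{[n/2]+1}$ and is a simple character for $\beta_i$ on the $i$-th diagonal block, trivial if $\beta_i=0$.)
\item[(C3)] Exactly one irreducible representation $\eta$ of $J^1$ contains $\theta$~\cite[\S3]{S1}. The $\beta$-extension $\kappa$ extends $\eta$ to $J$, and $\sigma$ is inflated from an irreducible cuspidal representation of $J/J^1$. So $\lambda|_{J^1}$ and $\Ind_{H^1}^{J^1}\theta$ are multiples of $\eta$, and $H^1$ acts in $\kappa$ and in $\lambda$ through $\theta$.
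\item[(C4)] The restriction of $\kappa$ to a pro-$p$ Sylow subgroup of $J$ is intertwined by every element of $G$ commuting with $\beta$~\cite[\S\S3--4]{S2}. We use this only in case (IV).
\end{itemize}

In case (IV), $\Lambda^2$ consists of the multiples of one lattice. The group $P(\Lambda^2)\simeq\SL_2(\oF)$ lies in $J$ and is transitive on the lines of $V^2$. The quotient $J/J^1$ is the product of an abelian group and $P(\Lambda^2)/P_1(\Lambda^2)\simeq\SL_2(k_F)$; we write $\sigma_2$ for the cuspidal representation of the second factor determined by $\sigma$.

Fix a non-zero $e\in V^2$. By (N1) we have $|e|^2\in|F^\times|$. The group
$$
J\cap Z_e=\{t_e(x):|x||e|^2\le1\}
$$
maps onto a maximal unipotent subgroup of $\SL_2(k_F)$. The characters of that subgroup inflate to the
$$
\chi_a:t_e(x)\mapsto\psi(ax),\qquad a\in F,\quad |a|\le|e|^2,
$$
and $\chi_a$ is non-trivial exactly when $|a|=|e|^2$.

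\subsection{The main theorem}

\begin{Theorem}\label{main}
An irreducible supercuspidal representation $\pi$ of $\Sp_4(F)$ is non-generic if and only if it is in the following list.
\begin{enumerate}
\item $\pi$ has positive level, and either
\begin{itemize}
\item[\rm(a)] its stratum is in case {\rm(I)}, {\rm(II)} or {\rm(III)}, and $\psi_\beta$ is not a character of any maximal unipotent subgroup of $G$; or
\item[\rm(b)] its stratum is in case {\rm(IV)}, and $\sigma_2$ contains none of the characters $\chi_{-Q(y)}$ with $y\in V^1$, $|Q(y)|=|e|^2$.
\end{itemize}
\item $\pi$ is induced from a cuspidal representation $\sigma$ of the reductive quotient $\mathcal P/\mathcal P^1$ of a maximal parahoric subgroup $\mathcal P$, and either
\begin{itemize}
\item[\rm(a)] $\mathcal P/\mathcal P^1\simeq\SL_2(k_F)\times\SL_2(k_F)$; or
\item[\rm(b)] $\mathcal P\simeq\Sp_4(\oF)$ and $\sigma$ is not regular.
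\end{itemize}
\end{enumerate}
\end{Theorem}

This is~\cite[Theorem 2.1]{BS}, except that the condition on $\sigma_2$ in (i)(b) is absent there. That condition is a real restriction:

\begin{Corollary}\label{explicit}
Suppose the stratum is in case {\rm(IV)}.
\begin{enumerate}
\item If $E_1/F$ is unramified, then $\pi$ is generic if and only if $|Q(y)|\in|e|^2q^{2\mathbb Z}$ for one (equivalently, every) non-zero $y\in V^1$.
\item If $E_1/F$ is ramified, then $\pi$ is generic whenever $\dim\sigma_2=q-1$, and for exactly one of the two cuspidal representations $\sigma_2$ of dimension $(q-1)/2$.
\end{enumerate}
\end{Corollary}

\begin{proof}
For non-zero $y\in V^1$, the vectors $y,\beta y$ form a basis of $V^1$, so $Q(y)\ne0$. Also $Q(cy)=N_{E_1/F}(c)Q(y)$ for $c\in E_1$. Hence the values of $-Q$ on $V^1\setminus\{0\}$ form a coset of $N_{E_1/F}(E_1^\times)$. Those of absolute value $|e|^2$ form a coset of $\oF^{\times2}$ in the ramified case. In the unramified case they form a coset of $\oF^\times$ if the condition in (i) holds, and there are none otherwise.

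On a maximal unipotent subgroup of $\SL_2(k_F)$, a cuspidal representation of dimension $q-1$ contains all the non-trivial characters. The two remaining cuspidal representations have dimension $(q-1)/2$, and contain one square class of them each, the two classes being different~\cite[Ch.~15]{DM}.
\end{proof}

We prove Theorem~\ref{main} at level zero now. At positive level it follows from Proposition~\ref{flag} and \S\S\ref{S4}--\ref{S5}.

\subsection{Level zero}

By~\cite{Mo,MP}, a supercuspidal representation of level zero is induced from a pair $(\mathcal P,\sigma)$ as in the theorem. The group $\mathcal P$ is the stabilizer of a lattice $M^1\perp M^2$, with $h$ unimodular on $M^1$ and $\varpi^{-1}h$ unimodular on $M^2$; one summand may be zero. Give primitive vectors of $M^1$ norm $1$ and those of $M^2$ norm $q^{-1/2}$, and take the maximum norm on $V$. This is the norm of a self-dual $\Lambda$ with $\mathcal P=P(\Lambda)$ and $\mathcal P^1=P_1(\Lambda)$, and
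$$
\mathcal P/\mathcal P^1=\Sp(M^1/\varpi M^1)\times\Sp(M^2/\varpi M^2).
$$

The two components of a non-zero vector $v$ have different norms; let $v_i$ be the larger. Then $t_v(x)\in\mathcal P$ if and only if $|x||v_i|^2\le1$, and in that case $t_v(x)\equiv t_{v_i}(x)$ modulo $\mathcal P^1$. So the images of the groups $\mathcal P\cap Z_v$ are precisely the long root subgroups of the factors.

If both $M^i$ have rank $2$, each of these is the unipotent radical of a proper parabolic subgroup, and so fixes no non-zero vector of $\sigma$. Otherwise $\mathcal P\simeq\Sp_4(\oF)$, and by Proposition~\ref{hyper} over $k_F$ there is a fixed vector if and only if $\sigma$ is regular. Corollary~\ref{criterion} now gives part (ii) of the theorem.\qed

\section{The function $\psi_\beta$ on long root subgroups}

From now on we are in the situation of \S\ref{types}. Since $\beta$ is skew, we have
\begin{equation}\label{basic}
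\psi_\beta(t_v(x))=\psi(xQ(v)),\qquad [\beta,N_v]=v\cdot\beta v .
\end{equation}

\subsection{The quadratic form $Q$}

\begin{Proposition}[cf.\ {\cite[Proposition 3.1]{BS}}]\label{flag}
The function $\psi_\beta$ is a character of some maximal unipotent subgroup of $G$ if and only if $Q$ has a non-zero isotropic vector.
\end{Proposition}

\begin{proof}
Such a character is trivial on some $Z_v$, and then $Q(v)=0$ by~\eqref{basic}. Conversely, let $v\neq0$ and $Q(v)=0$. Put $V_1=Fv$, $V_3=v^\perp$, $V_4=V$, and take a Lagrangian $V_2$ containing $v$ and $\beta v$. Then $\beta V_i\subset V_{i+1}$ for $i\le3$. If $u,u'$ lie in the maximal unipotent subgroup attached to this flag, then $\beta(u-1)(u'-1)$ is strictly triangular, so has trace $0$. Thus $\psi_\beta(uu')=\psi_\beta(u)\psi_\beta(u')$.
\end{proof}

We introduce a second norm on $V$, namely $\|v\|=\max_i\rho_i^{1/2}|v_i|$. The next lemma is a form of the classical fact that an anisotropic quadratic form determines a norm.

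\begin{Lemma}\label{hensel}
In cases {\rm(I)--(III)}, if $Q$ is anisotropic then $|Q(v)|=\|v\|^2$ for all $v\in V$. In case {\rm(IV)}, $|Q(y)|=\rho|y|^2$ for all $y\in V^1$.
\end{Lemma}

\begin{proof}
In case (IV), $Q$ is anisotropic on $V^1$, because $y,\beta y$ is a basis of $V^1$ for $y\neq0$; we then argue inside $V^1$.

The symmetric form $b(v,w)=h(w,\beta v)$ satisfies $|b(v,w)|\le\|v\|\|w\|$. Given $v\ne0$, choose $i$ with $\|v\|=\rho_i^{1/2}|v_i|$. By (N1) there is a non-zero $w\in V^i$ with $|b(v,w)|=|w||\beta v_i|=\|v\|\|w\|$. If $|Q(v)|<\|v\|^2$, then
$$
b(v,w)^2-Q(v)Q(w)\in b(v,w)^2(1+\pF)
$$
is a non-zero square. So $v$ and $w$ span a hyperbolic plane for $Q$, a contradiction.
\end{proof}

\subsection{The transvections in $J$ and in $H^1$}

\begin{Lemma}\label{product}
For $v,w\in V$ we have $|v\cdot w|=|v||w|$.
\end{Lemma}

\begin{proof}
Put $T=v\cdot w$; clearly $|T|\le|v||w|$. Assume $v\ne0$ and choose $u\ne0$ with $|h(v,u)|=|v||u|$. From $h(u,Tu)=-2h(v,u)h(w,u)$ we get $|h(w,u)||v|\le|T||u|$. Hence the vector $h(v,u)w=Tu-h(w,u)v$ has norm at most $|T||u|$, that is, $|v||w|\le|T|$.
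\end{proof}

The next lemma is a linear version of the commutator relations for simple characters in~\cite[Ch.~3]{BK}.

\begin{Lemma}\label{comm}
If $a\in\fJ(\beta)$, then $|[\beta,a]|\le\rho^{1/2}$ and $|[\beta,a]^{ii}|\le\rho_i^{1/2}$ for each $i$. If $a\in\fH(\beta)$, these inequalities are strict.
\end{Lemma}

\begin{proof}
We first show, by induction along (C1), that
$$
\tr(\beta[a,b])\in\pF\qquad\text{for }a\in\fJ(\beta),\ b\in\fH(\beta).
$$
This is trivial for $\beta=0$. The trace equals both $\tr([\beta,a]b)$ and $-\tr([\beta,b]a)$, so it vanishes if $a$ or $b$ is in $\fb_0$. We may therefore take $a\in\fJ(\gamma)\cap\fa_{[(r+1)/2]}$ and $b\in\fH(\gamma)\cap\fa_{[r/2]+1}$. Then $(\beta-\gamma)[a,b]\in\fa_1$, while $\tr(\gamma[a,b])\in\pF$ by induction.

Now if $a\in\fJ(\beta)$ violated one of the weak inequalities, (N2) applied to $V$ or to $V^i$ would give $b\in\fl\subset\fH(\beta)$ with $\tr([\beta,a]b)=1$. If $a\in\fH(\beta)$ violated one of the strict ones, it would give such a $b$ in $\fl'\subset\fJ(\beta)$. Both are impossible.
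\end{proof}

\begin{Proposition}\label{transv}
Let $v\ne0$. Then $t_v(x)\in J$ if and only if $xN_v\in\fl'$, and $t_v(x)\in H^1$ if and only if $xN_v\in\fl$. Consequently:
\begin{enumerate}
\item $\theta(t_v(x))=\psi(xQ(v))$ whenever $t_v(x)\in H^1$;
\item in cases {\rm(I)--(III)}, $J\cap Z_v\subset J^1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The conditions are sufficient by (C1). Conversely, suppose $xN_v\in\fJ(\beta)$. Its $(i,j)$ block has norm $|x||v_i||v_j|$. By~\eqref{basic}, its commutator with $\beta$ is $x\,v\cdot\beta v$, with diagonal blocks $x\,v_i\cdot\beta v_i$. So Lemmas~\ref{product} and~\ref{comm} give
$$
\rho_i|x||v_i|^2\le\rho_i^{1/2}\quad\text{if }\beta_i\ne0,
$$
and, when there are two blocks,
$$
\rho|x||v_1||v_2|\le|x||v||\beta v|\le\rho^{1/2}.
$$
If $\beta_i=0$, then $|x||v_i|^2\le1$ because $\fJ(\beta)\subset\fa_0$. Thus $xN_v\in\fl'$. If $xN_v\in\fH(\beta)\cap\fa_1$, the same bounds are strict, so $xN_v\in\fl$.

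Assertion (i) now follows from (C2) and~\eqref{basic}, and (ii) from $\fl'\subset\fa_1$.
\end{proof}

\section{Generic representations}\label{S4}

\subsection{Cases (I), (II) and (III)}

\begin{Theorem}
In cases {\rm(I)--(III)}, if $Q$ has a non-zero isotropic vector $v$, then $\pi$ is generic.
\end{Theorem}

\begin{proof}
By Proposition~\ref{transv}, $\theta$ is trivial on $H^1\cap Z_v$ and $J\cap Z_v\subset J^1$. So $gz\mapsto\theta(g)$, for $g\in H^1$ and $z\in J\cap Z_v$, is a well-defined function on $H^1(J\cap Z_v)$. Extended by zero, it is a non-zero vector of $\Ind_{H^1}^{J^1}\theta$ fixed by $J\cap Z_v$. By (C3), $\eta$ and hence $\lambda$ have such a vector, and Corollary~\ref{criterion} applies.
\end{proof}

\subsection{Case (IV)}

Put
$$
Y=\{y\in V^1:|Q(y)|\le|e|^2\}=\{y\in V^1:\rho^{1/2}|y|\le|e|\},
$$
the two sets being equal by Lemma~\ref{hensel}. Using (N1), choose $f\in V^2$ with $h(f,e)=1$ and $|f||e|=1$.

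\begin{Lemma}\label{orbit}
\begin{enumerate}
\item If $y\in Y$, then $e+y\in J^1e$.
\item Every vector in $J^1e$ has the form $g(e+y)$, with $g\in P_1(\Lambda^2)$ and $y\in Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The element $1+f\cdot y$ of $U_f$ sends $e$ to $e+y$. It is in $J^1$ because $|f||y|\le\rho^{-1/2}$.

(ii) Let $j\in J^1$ and write $je=y+e'$ with $y\in V^1$, $e'\in V^2$. As $\beta$ kills $V^2$, Lemma~\ref{comm} gives $\rho|y|=|[\beta,j]e|\le\rho^{1/2}|e|$, so $y\in Y$. Moreover $|e'-e|<|e|$, so $e'=ge$ for some $g$ in the principal congruence subgroup $P_1(\Lambda^2)$ of $\SL_2(\oF)$.
\end{proof}

\begin{Proposition}\label{spectrum}
The characters of $J\cap Z_e$ occurring in $\kappa$ are exactly the $\chi_{Q(y)}$ with $y\in Y$.
\end{Proposition}

\begin{proof}
We first show that $R=J\cap U_e$ fixes a non-zero vector $\xi$ of $\kappa$. Let $S$ be a pro-$p$ Sylow subgroup of $J$ containing the pro-$p$ group $R$. Let $d\in\Sp(V^2)$ multiply $e$ by $\varpi^s$ and $f$ by $\varpi^{-s}$. For $s$ large, $dRd^{-1}$ lies in the open subgroup $S\cap\ker\kappa$. By (C4) there is then an operator $T\ne0$ with $T\kappa(u)=\kappa(dud^{-1})T=T$ for all $u\in R$. Since $R$ is compact, $\xi$ exists.

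Let $y\in Y$ and $|x||e|^2\le1$. Because $h(e,y)=0$, we have
$$
t_{e+y}(x)=(1+xN_e+x\,e\cdot y)\;t_y(x).
$$
The first factor lies in $U_e$ and in $1+\fl'$, hence in $R$. The second lies in $1+\fl$, since $|x||y|^2\le\rho^{-1}$, so it acts by the scalar $\psi(xQ(y))$. Therefore
$$
\kappa(t_{e+y}(x))\,\xi=\psi(xQ(y))\,\xi .
$$

Now let $j\in J^1$ and write $j^{-1}e=g(e+y)$ as in Lemma~\ref{orbit}(ii). Then $j^{-1}t_e(x)j=g\,t_{e+y}(x)g^{-1}$, and $g\in H^1$ acts by a scalar. So $\kappa(j)\xi$ is an eigenvector of $J\cap Z_e$ with character $\chi_{Q(y)}$. These vectors span $\kappa$, since $\eta$ is irreducible, and every $y\in Y$ arises, by Lemma~\ref{orbit}(i).
\end{proof}

As $\lambda=\kappa\otimes\sigma$, and the cuspidal representation $\sigma_2$ does not contain the trivial character of $J\cap Z_e$, we deduce:

\begin{Corollary}\label{fixed}
The group $J\cap Z_e$ fixes a non-zero vector of $\lambda$ if and only if $\sigma_2$ contains $\chi_{-Q(y)}$ for some $y\in V^1$ with $|Q(y)|=|e|^2$. When this holds, $\pi$ is generic.
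\end{Corollary}

\begin{Remark}\label{error}
The proof of~\cite[Proposition 4.6]{BS} concludes that $\kappa$ is trivial on $J\cap Z_e$. It does so by extending $\eta$ to $(J\cap Z_e)J^1$ with $J\cap Z_e$ acting as the identity, on the ground that this group normalizes $\eta$. Such an extension can exist only if $J\cap Z_e$ acts trivially on $J^1/H^1$, which need not be so. By Proposition~\ref{spectrum}, $\kappa$ is non-trivial on $J\cap Z_e$ whenever $|Q|$ takes the value $|e|^2$ on $V^1$, and this always happens if $E_1/F$ is ramified. The characters $\chi_{Q(y)}$ are the familiar ones from the Schr\"odinger model of a finite Weil representation; see~\cite{Bl} for the link between Weil representations and $\beta$-extensions. For a specific counterexample to the statement in~\cite{BS}, take $\beta_1^2=\varpi^{-1}$ and any $\sigma_2$ of dimension $q-1$.
\end{Remark}

\section{Non-generic representations}\label{S5}

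\begin{Lemma}\label{nofixed}
If $|Q(v)|=\|v\|^2>|v|^2$, then $J\cap Z_v$ fixes no non-zero vector of $\lambda$.
\end{Lemma}

\begin{proof}
Choose $x\in Q(v)^{-1}\oF$ with $\psi(xQ(v))\ne1$. Then $|x|^{1/2}\le\|v\|^{-1}$, so $|x|^{1/2}|v_i|\le\rho_i^{-1/2}$ and $|x|^{1/2}|v_j|<1$. Hence $|x||v_i||v_j|<\rho_i^{-1/2}$ for all $i,j$. Taking $j=i$, and then $(i,j)=(1,2)$ if there are two blocks, we see that $xN_v\in\fl$. So $t_v(x)$ lies in $H^1$ and acts in $\lambda$ by the scalar $\psi(xQ(v))\neq1$.
\end{proof}

\subsection{Cases (I), (II) and (III)}

Suppose that $Q$ is anisotropic. All the $\rho_i$ exceed $1$, so by Lemma~\ref{hensel} every $v\ne0$ satisfies the hypothesis of Lemma~\ref{nofixed}. By Corollary~\ref{criterion}, $\pi$ is not generic.

\subsection{Case (IV)}

Suppose that $\pi$ is generic, so that some $J\cap Z_v$ fixes a non-zero vector of $\lambda$. If $\rho^{1/2}|v_1|>|v_2|$, Lemma~\ref{hensel} gives
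$$
|Q(v)|=|Q(v_1)|=\rho|v_1|^2=\|v\|^2>|v|^2,
$$
contrary to Lemma~\ref{nofixed}. So $\rho^{1/2}|v_1|\le|v_2|$, and in particular $v_2\neq0$. After scaling $v$ and moving it by $P(\Lambda^2)\subset J$, we may assume that $v=e+y$ with $y\in Y$. By Lemma~\ref{orbit}(i), $Z_v$ is then conjugate to $Z_e$ under $J$. So $J\cap Z_e$ fixes a non-zero vector of $\lambda$, and by Corollary~\ref{fixed} the representation $\pi$ is not of the kind described in (i)(b).

This completes the proof of Theorem~\ref{main}.\qed

\section{Appendix: the norm of a self-dual lattice sequence}

We check (N1). If $|v||w|<1$, then $v\in\Lambda(j)$ and $w\in\Lambda(1-j)$ for some $j$, so $h(v,w)\in\pF$. Thus $h(v,w)=1$ implies $|v||w|\ge1$, and the inequality follows by scaling. If $v\in\Lambda(j)\setminus\Lambda(j+1)$, self-duality gives $w\in\Lambda(-j)$ with $h(v,w)\notin\pF$. Then $|h(v,w)|\ge1\ge|v||w|$, so equality holds.

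We check (N2). An element of $\fa_1$ is topologically nilpotent, so its trace lies in $\pF$. Given $a\ne0$, choose $u\ne0$ with $|au|=|a||u|$. By (N1) and scaling, there is $w$ with $h(w,au)=1$ and $|w||au|=1$. The map $b:z\mapsto h(w,z)u$ then satisfies $\tr(ab)=1$ and $|a||b|=1$.

\end{document}
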